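\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
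\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\RRe}{Re}

\begin{document}
\title[Branching sets created at regular zeros]{On the branching sets created at regular zeros of $\Z_2$-harmonic $1$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $\Z_2$-harmonic $1$-forms that arise from a nondegenerate one, on a closed oriented manifold of dimension $n\geq 3$, by creating small branching sets at regular zeros. A finite set of regular zeros can be replaced by branching sets if and only if each zero has Morse index $1$ or $n-1$ and, when the form is single-valued, both indices occur. The metric can be kept fixed. The nearby forms, whose branching sets are not assumed to be smooth, are all nondegenerate and are parametrized by their periods and one flux for each zero. This makes Yan's gluing theorem sharp, corrects it in the single-valued case, and proves its converse. We also classify the $\Z_2$-harmonic $1$-forms on $\R^n$ with linear growth and compact branching set, with no assumption of exactness or regularity.
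\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A $\Z_2$-harmonic $1$-form is a closed and coclosed $1$-form that is defined only up to sign. Such forms occur as limits in gauge theory \cite{Tau}, and their deformation theory is understood when they branch nondegenerately along a submanifold \cite{Don1}. We shall classify forms whose singularities are not known in advance, so we use a definition that puts no condition on the branching set.

\begin{definition}\label{def}
Let $(U,g)$ be a Riemannian manifold of dimension $n\geq3$. A \textbf{$\Z_2$-harmonic $1$-form} is a continuous section $\beta$ of $T^*U/\{\pm1\}$ such that
\begin{enumerate}
\item away from its zero set $Z(\beta)$, it is locally $\pm b$ with $b$ smooth and $\ud b=\ud^*b=0$;
\item $|\nabla\beta|\in L^2_{loc}(U)$, where we set $\nabla\beta=0$ on $Z(\beta)$.
\end{enumerate}
The \textbf{branching set} $\Sigma(\beta)\subset Z(\beta)$ consists of the points near which $\beta$ has no representation as in (1). The form is \textbf{nondegenerate} if $\Sigma(\beta)$ is a smooth co-oriented submanifold of codimension $2$, possibly empty, the monodromy around its meridians is $-1$, and $\dist(\cdot,\Sigma(\beta))^{-1/2}|\beta|$ has a positive lower bound near each of its points.
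\end{definition}

Throughout, $(M^n,g)$ is closed, connected and oriented, and $\alpha\not\equiv0$ is a nondegenerate $\Z_2$-harmonic $1$-form on $M$ with branching set $\Sigma$. On $M\setminus\Sigma$ it takes values in a flat real line bundle $L$. We call $\alpha$ \textbf{single-valued} if $L$ is trivial, that is, if $\alpha=\pm a$ for an ordinary harmonic $1$-form $a$. The points of $Z(\alpha)\setminus\Sigma$ are the \textbf{ordinary zeros}. Such a zero $p$ is \textbf{regular} if the traceless symmetric matrix $A_p=\nabla\alpha(p)$ is invertible. Its \textbf{index} is the number of negative eigenvalues of $A_p$, and a change of branch replaces the index $k$ by $n-k$.

Yan \cite[Theorem 1.3]{Yan2} replaces regular zeros by shrinking branching sets without changing the metric, and obtains a one-parameter family of nondegenerate forms. He assumes that for each chosen zero there is a nondegenerate model on $\R^n$ with compact branching set that is asymptotic to $A_px$. When $A$ has index $1$, Donaldson \cite{Don2} (for $n=3$) and Yan \cite{Yan1} constructed such a model $\alpha_A$, branched along an ellipsoid $E_A$ of codimension $2$. We replace the hypothesis on models by a necessary and sufficient condition.

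\begin{theorem}\label{criterion}
Let $\cR$ be a nonempty finite set of regular zeros of $\alpha$. The following are equivalent.
\begin{enumerate}
\item There are metrics $g_i\to g$ in $C^\infty$ and $\Z_2$-harmonic $1$-forms $\beta_i$ on $(M,g_i)$ such that $\beta_i\to\alpha$ in $L^2$ and $\Sigma(\beta_i)\to\Sigma\cup\cR$ in the Hausdorff distance.
\item There is a continuous family $\alpha_\epsilon$, $0<\epsilon<\epsilon_0$, of nondegenerate $\Z_2$-harmonic $1$-forms for $g$ itself, such that $\alpha_\epsilon\to\alpha$ uniformly and $\Sigma(\alpha_\epsilon)\to\Sigma\cup\cR$ as $\epsilon\to0$.
\item Every point of $\cR$ has index $1$ or $n-1$. If $\alpha=\pm a$ is single-valued, then $\cR$ contains a zero of $a$ of index $1$ and a zero of $a$ of index $n-1$.
\end{enumerate}
\end{theorem}

The last condition is absent from \cite[Theorem 1.3]{Yan2}, which allows single-valued forms and is false for them as stated; see Section \ref{S52}.

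Theorem \ref{criterion} follows from a description of all the nearby forms. Let $\cR$ be a finite set of regular zeros, and let $\cR_1\subset\cR$ consist of those of index $1$ or $n-1$. Near each $p\in\cR$ fix a branch of $\alpha$, taking the one of index $1$ if $p\in\cR_1$. Fix a thin tubular neighborhood $N$ of $\Sigma$ and small geodesic balls $B_p$, whose closures are disjoint and contain no zeros other than $\Sigma\cup\cR$. We write $cN$ and $cB_p$ when the radii are multiplied by $c$.

Let $\cM$ be the set of pairs $(g',\beta)$, where $g'$ lies in the space $\Met$ of smooth metrics and $\beta$ is a $\Z_2$-harmonic $1$-form on $(M,g')$ with $\Sigma(\beta)$ contained in the closure of $\frac14N\cup\bigcup_p\frac14B_p$. We use the $C^\infty$ topology for metrics and the $L^2$ topology for forms. If $(g',\beta)\in\cM$ is close to $(g,\alpha)$, then by Lemma \ref{compact} the restriction of $\beta$ to
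\[
M_0=M\setminus\Big(\tfrac12N\cup\bigcup_p\tfrac12B_p\Big)
\]
is an $L$-valued form that is $C^\infty$-close to $\alpha$. It therefore has \textbf{periods} and \textbf{fluxes}
\[
[\beta]\in\cH:=H^1(M_0;L)\cong H^1(M\setminus\Sigma;L),\qquad
\tau_p(\beta)=-\frac1{\mathrm v_n}\int_{\p B_p}*_{g'}\beta ,
\]
where $\mathrm v_n$ is the volume of the unit ball of $\R^n$. Let $\cC$ be the cone of all $\tau\in[0,\infty)^{\cR}$ such that $\tau_p=0$ for $p\notin\cR_1$ and, if $\alpha=\pm a$ is single-valued,
\begin{equation}\label{balance}
\sum_{\operatorname{ind}_pa=1}\tau_p=\sum_{\operatorname{ind}_pa=n-1}\tau_p .
\end{equation}

\begin{theorem}\label{main}
The map $\Pi(g',\beta)=(g',[\beta],\tau(\beta))$ is a homeomorphism from a neighborhood of $(g,\alpha)$ in $\cM$ onto a neighborhood of $(g,[\alpha],0)$ in $\Met\times\cH\times\cC$. Every form $\beta$ in this neighborhood is nondegenerate and has the following properties, in which the limits are taken as $(g',\beta)\to(g,\alpha)$.
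\begin{enumerate}
\item The zeros of $\beta$ in $N$ are branch points. They form a submanifold that tends smoothly to $\Sigma$.
\item If $\tau_p(\beta)=0$, then $\beta$ is unbranched in $B_p$ and has exactly one zero there, which is regular.
\item If $\tau_p(\beta)=\epsilon^n>0$, then the zeros of $\beta$ in $B_p$ form one unknotted $(n-2)$-sphere of branch points. For a suitable center $x_p(\beta)$, the forms $\epsilon^{-1}\beta(x_p(\beta)+\epsilon y)$ tend to $\alpha_{A_p}$, locally uniformly on $\R^n$ and smoothly away from $E_{A_p}$. The rescaled spheres tend smoothly to $E_{A_p}$.
\end{enumerate}
\end{theorem}

Thus the new spheres may shrink at unrelated rates, subject only to \eqref{balance}. The forms obtained in this way are determined by their parameters, and there are no others nearby. Since the blow-up of an arbitrary sequence in $\cM$ is not known to be exact or smoothly branched, the proof needs a classification of the models without these assumptions.

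\begin{theorem}\label{class}
Let $\beta$ be a $\Z_2$-harmonic $1$-form on $\R^n$, $n\geq3$, such that $\Sigma(\beta)$ is compact and nonempty and $|\beta|\leq C(1+|x|)$. Then
\[
\beta(x)=\epsilon\,\alpha_A\big((x-x_0)/\epsilon\big)
\]
for some $\epsilon>0$, some $x_0\in\R^n$, and some invertible traceless symmetric matrix $A$ of index $1$.
\end{theorem}

When all the ordinary zeros are regular, the restriction on $\Sigma(\beta)$ in the definition of $\cM$ is automatic.

\begin{corollary}\label{cor}
Suppose that every ordinary zero of $\alpha$ is regular, and let $\cR$ be the set of all of them. Then Theorem \ref{main} describes a full neighborhood of $(g,\alpha)$ in the space of all pairs of a metric and a $\Z_2$-harmonic $1$-form. In particular, the nondegenerate forms whose ordinary zeros are regular form an open subset of this space. If $\cR\neq\emptyset$, then $\alpha$ is a limit of forms without ordinary zeros if and only if condition (3) of Theorem \ref{criterion} holds.
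\end{corollary}

We now describe the earlier work on which these results build.

\subsubsection*{Models on $\R^n$}
Li, Mashayekhi and Zhang \cite{LMZ} proved the conclusion of Theorem \ref{class}, including the restriction on the index, when $\beta$ is exact, $\Sigma(\beta)$ is a smooth submanifold, and the asymptotic quadric is nondegenerate. Their proof uses Floer theory, following \cite{IJS}. Theorem \ref{class} removes all three assumptions. Quadric branching sets are studied in \cite{Zhou}. The last step of our proof is a linear version of the argument by which Li and Wang \cite{LW} characterize Lawlor necks: one writes the neck as a global gradient graph and applies a trace inequality. That argument starts from the angle condition, which here means index $1$. We obtain the index from a separate integral identity.

\subsubsection*{Surgery and gluing}
When the metric may be changed freely, branching sets are much more flexible. This was shown by Chen, He and Yan \cite{CHY} and by Chen, He and Salm \cite{CHS}, using Calabi's method \cite{Cal}. We use the same method to make small changes of the metric. Condition \eqref{balance} is the analogue of Joyce's balancing condition for connected sums of special Lagrangians \cite{Joy}.

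\subsubsection*{Regularity of branching sets}
Li, Parise and Zhang \cite{LPZ} proved that the branching set is smooth near any point of frequency $\frac12$. We need to know that nondegeneracy persists under arbitrary small perturbations, which is Proposition \ref{stable}. As in \cite{Kru,LPZ} we use a partial Legendre transform, and the role of non-concentration in the argument goes back to Simon \cite{Sim}.

\medskip

The proof of Theorem \ref{main} is a continuity argument, and it does not use the gluing theorem of \cite{Yan2}. Section \ref{S3} shows that any branching set created at a regular zero is modeled on an ellipsoid. Section \ref{S4} compares an arbitrary form with a nearby nondegenerate one, and deduces that $\Pi$ is injective and that all nearby forms are nondegenerate. Donaldson's deformation theorem and invariance of domain then show that the image of $\Pi$ is open in each stratum of $\Met\times\cH\times\cC$, along lines of metrics. It is closed by compactness, and nonempty by Calabi's method.

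\subsection*{Notation}
A $1$-form is called harmonic if it is closed and coclosed. The distance between two-valued forms is the smaller of the two possible distances. We write $(g_i,\beta_i)\to(g,\beta)$ if $\beta_i$ is $\Z_2$-harmonic for $g_i$, $g_i\to g$ in $C^\infty_{loc}$, and $\beta_i\to\beta$ locally uniformly. Near $p\in\cR$ we use normal coordinates for $g$ and identify a $1$-form with its vector of coefficients. Thus $\epsilon^{-1}\beta(x_0+\epsilon y)$ is harmonic for the metric with coefficients $g_{jk}(x_0+\epsilon y)$. The symbol $O'(|x|^k)$ denotes a term whose $j$-th derivatives are $O(|x|^{k-j})$ for all $j$.

\section{Preliminary}\label{S2}

This section collects the facts about general $\Z_2$-harmonic $1$-forms that we need, states Donaldson's theorem, and explains how to insert a local solution into $M$.

\subsection{Analysis across the zero set}

\begin{lemma}\label{div}
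Let $\beta$ be $\Z_2$-harmonic on $U$. Let $V$ be a locally Lipschitz vector field on $U\setminus Z(\beta)$, and extend $V$ and $\dv V$ by zero. If locally on $U$ we have $|V|\leq C|\beta|(1+|\nabla\beta|)$ and $\dv V\in L^1$, then $\dv V$ is the distributional divergence of $V$.
\end{lemma}

\begin{proof}
Multiply $V$ by $\chi(|\beta|/\delta)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The extra term in the divergence is bounded by $C(1+|\nabla\beta|)|\nabla\beta|$ and is supported in $\{\delta\leq|\beta|\leq2\delta\}$. It tends to zero in $L^1_{loc}$ as $\delta\to0$.
\end{proof}

Suppose $F(x,y)$ is locally Lipschitz and even in $y$. Applying the lemma to $(F(x,\beta)-F(x,0))\p_j$ shows that $F(x,\beta)\in W^{1,2}_{loc}$, with gradient equal to that of $F(x,0)$ almost everywhere on $Z(\beta)$. The lemma and Bochner's formula also give
\begin{equation}\label{bochner}
\tfrac12\Delta|\beta|^2\geq|\nabla\beta|^2-C|\beta|^2
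\end{equation}
in the sense of distributions.

The following compactness statement is of a well-known type; compare \cite{Tau,LPZ}. Appendix A contains a short proof.

\begin{lemma}\label{compact}
Let $g_i\to g$ smoothly on $U$, and let $\beta_i$ be $\Z_2$-harmonic for $g_i$ and bounded in $L^2_{loc}$. Then a subsequence converges locally uniformly to a $\Z_2$-harmonic form $\beta$ for $g$. On any open set where all the $\beta_i$ are unbranched, so is $\beta$, and suitable local branches converge smoothly. In particular the convergence is smooth away from $Z(\beta)$.
\end{lemma}

Hence the $L^2$ topology and the uniform topology agree on $\cM$.

The zero set of a nontrivial harmonic $1$-form on a connected manifold has Hausdorff dimension at most $n-2$ \cite{Bar}. So if $\beta\not\equiv0$ is nondegenerate, then $Z(\beta)$ is nowhere dense and does not disconnect any connected open set.

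\begin{lemma}\label{uc}
Let $U$ be connected and let $\beta\not\equiv0$ be nondegenerate. A $\Z_2$-harmonic form that agrees with $\beta$ on a nonempty open set is equal to $\beta$.
\end{lemma}

\begin{proof}
By ordinary unique continuation, the set of points near which the two forms agree is open and closed in the connected dense set $U\setminus Z(\beta)$.
\end{proof}

\subsection{Deformations of nondegenerate forms}

Let $(t,z)\in\R^{n-2}\times\CC$ be Fermi coordinates along the branching set of a nondegenerate form, and let $\p_z$ stand for the two real normal derivatives. The form has a two-valued primitive
\begin{equation}\label{expansion}
\begin{gathered}
u=\RRe\big(B(t)z^{3/2}\big)+Err,\\
|B|\geq c>0,\qquad|\p_t^aB|\leq C_a,\qquad|\p_t^a\p_z^bErr|\leq C_{a,b}|z|^{2-|b|}.
\end{gathered}
\end{equation}

\begin{definition}
Let $\Sigma'$ be a compact union of components of the branching set of a nondegenerate form $\beta$, and let $(g_i,\beta_i)\to(g,\beta)$ near $\Sigma'$. The convergence is \textbf{strong near $\Sigma'$} if the following holds in a fixed neighborhood of $\Sigma'$. For large $i$ the forms $\beta_i$ are nondegenerate, their branching sets converge smoothly to $\Sigma'$, and they satisfy \eqref{expansion} with constants independent of $i$.
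\end{definition}

\begin{theorem}[Donaldson \cite{Don1}; see also \cite{Sun}]\label{donaldson}
Let $\beta$ be a nondegenerate form on the closed manifold $(M,g)$, with line bundle $L_\beta$. For $(g',h)$ in a neighborhood of $(g,[\beta])$ in $\Met\times H^1(M\setminus\Sigma(\beta);L_\beta)$, there is a nondegenerate form $\beta(g',h)$ on $(M,g')$ with class $h$, and $\beta(g,[\beta])=\beta$. If $(g_i,h_i)\to(g',h)$, then $\beta(g_i,h_i)\to\beta(g',h)$ uniformly on $M$ and strongly near the branching set.
\end{theorem}

Here classes are compared on the complement of a tubular neighborhood of $\Sigma(\beta)$. If $\Sigma(\beta)=\emptyset$, this is the Hodge theorem.

\begin{remark}
The uniform bounds \eqref{expansion} are read off from \cite{Don1} as follows. The branching set depends smoothly on the parameters. For a fixed $\gamma\in(0,\frac12)$, Donaldson's estimates give uniform bounds $|Du|\leq C_D|z|^\gamma$ for all products $D$ of vector fields tangent to it. In Fermi coordinates the equation says that $\Delta_zu$ is a smooth linear combination of $\p_zu$ and such terms $Du$. Separation of variables on the normal discs gives $u=\RRe(A(t)z^{1/2})+O(|z|^{1+\gamma})$, with the same bound for each $D$ applied to the remainder. Since $\ud u$ is bounded, $A=0$. Repeating the step gives $u=\RRe(Bz^{3/2})+O(|z|^{2+\gamma})$ in the same sense. Uniform convergence of the forms then implies convergence of $B$, and so the lower bound on $|B|$.
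\end{remark}

\subsection{Changing the metric}

The first lemma is the linear algebra behind Calabi's method \cite{Cal}.

\begin{lemma}\label{calabi}
Let $b\neq0$ be a covector and let $c=*_g(b+e)$, where $|e|<|b|/3$. There is an inner product $G$ with $*_Gb=c$. It depends smoothly on $(g,b,c)$, is unchanged when $b$ and $c$ both change sign, and equals $g$ when $e=0$.
\end{lemma}

\begin{proof}
In a $g$-orthonormal frame, the symmetric matrix
\[
T=I+\frac{e\otimes b+b\otimes e}{|b|^2}-\frac{\langle e,b\rangle\,b\otimes b}{|b|^4}
\]
is positive definite and $Tb=b+e$. Take $G=(\det T)^{1/(n-2)}T^{-1}$, so that $\sqrt{\det G}\,G^{-1}=T$.
\end{proof}

\begin{lemma}[Insertion]\label{insert}
Let $U\subset M$ be either a thin tubular neighborhood of some components of $\Sigma$, or a finite disjoint union of small balls centered at regular zeros. Let $(g_i,\beta_i)\to(g,\alpha)$ on $U$. If $\alpha=\pm a$ is single-valued, assume that the branches of $\beta_i$ close to $a$ have total flux zero through $\p(\frac12U)$.

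Then there are pairs $(\hat g_i,\hat\beta_i)\to(g,\alpha)$ on $M$, defined for large $i$, which agree with $(g_i,\beta_i)$ on $\frac12U$. Outside $\frac12U$, the difference $\hat\beta_i-\alpha$ is the differential of a smooth section of $L$ supported in $U$.
\end{lemma}

\begin{proof}
We first extend the fluxes. If $U$ is a tube, put $\theta_i=0$. Otherwise let $M'=M\setminus Z(\alpha)$, which is connected. For each center $p$, trivialize $L$ on the ball and choose an $n$-form $\nu_p$ of integral $1$, compactly supported in the punctured ball of half the radius. Let $f_{p,i}\to0$ be the integral of $*_{g_i}\beta_i$ over the boundary of this smaller ball. By Poincar\'e duality, $H^n_c(M';L)$ vanishes unless $\alpha$ is single-valued, and in that case integration identifies it with $\R$. In both cases $\sum_pf_{p,i}\nu_p=\ud\theta_i$ for an $L$-valued form $\theta_i$ with compact support in $M'$. Choosing $\theta_i$ linearly in $(f_{p,i})_p$, we have $\theta_i\to0$ smoothly, with supports in a fixed compact subset of $M'$.

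Let $K$ be the closure of $\frac34U\setminus\frac12U$. There $\alpha\neq0$ and $\beta_i\to\alpha$ smoothly. If $U$ is a tube then $H^*(K;L)=0$, since $L$ is nontrivial on the circle fibers. If $U$ is a union of balls, then $H^1(K;L)=0$ and $H^{n-1}(K;L)$ is detected by the fluxes. Hence on $K$
\[
\beta_i-\alpha=\ud v_i,\qquad *_{g_i}\beta_i-*_g\alpha-\theta_i=\ud\sigma_i ,
\]
and by Hodge theory we can take $v_i,\sigma_i\to0$ smoothly.

Let $\chi$ be compactly supported in $\frac34U$ and equal to $1$ near the closure of $\frac12U$. Outside $\frac12U$ put
\[
\hat\beta_i=\alpha+\ud(\chi v_i),\qquad c_i=*_g\alpha+\theta_i+\ud(\chi\sigma_i),\qquad\tilde g_i=\chi g_i+(1-\chi)g .
\]
The two forms are closed, and near $\p(\frac12U)$ they equal $\beta_i$ and $*_{g_i}\beta_i$. The error $c_i-*_{\tilde g_i}\hat\beta_i$ tends to zero smoothly and is supported in a fixed compact set on which $\alpha\neq0$. Lemma \ref{calabi} gives metrics $\hat g_i\to g$ with $*_{\hat g_i}\hat\beta_i=c_i$.
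\end{proof}

\section{Models for the new branching sets}\label{S3}

We first classify the models on $\R^n$. We then identify the blow-up of any sequence that branches near a regular zero, and finally place the models in $M$ at the cost of changing the metric.

\subsection{$\Z_2$-harmonic $1$-forms of linear growth on $\R^n$}

\begin{prop}[\cite{Don2,Yan1}]\label{model}
Let $A$ be an invertible traceless symmetric matrix of index $1$. There is a nondegenerate $\Z_2$-harmonic $1$-form $\alpha_A$ on $\R^n$ whose branching set $E_A$ is an ellipsoid of codimension $2$ centered at $0$. It has no other zeros. Near infinity it has a branch
\[
a(x)=Ax-\frac{x}{n|x|^n}+O'(|x|^{-n}).
\]
\end{prop}

Appendix B recalls the formula for $\alpha_A$ and uses it to prove the next lemma. Let $\Gamma=\{(x,\pm\alpha_A(x))\}\subset\R^n\times\R^n$ be the graph of $\alpha_A$.

\begin{lemma}\label{legendre}
The map $(x,y)\mapsto q=Ax+y$ is a diffeomorphism from $\Gamma$ onto $\R^n\setminus\{0\}$. The end $y=a(x)$ corresponds to $q\to\infty$, and the end $y=-a(x)$ to $q\to0$. The inverse is given by $x=\nabla f(q)$, where $f\in C^0(\R^n)\cap C^\infty(\R^n\setminus\{0\})$ has a strict local minimum $f(0)=0$. Wherever $\nabla f(q)\notin E_A$, the Hessian $\nabla^2f(q)$ is the inverse of a traceless matrix of index $1$.
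\end{lemma}

\begin{lemma}\label{trace}
Let $S$ and $K$ be traceless symmetric $n\times n$ matrices, $n\geq3$, with $S$ invertible of index $1$. Then $\tr(S^{-1}K^2)\geq0$, with equality only if $K$ is a multiple of $S$.
\end{lemma}

\begin{proof}
Write $S=\diag(\mu_1,\dots,\mu_{n-1},-\mu)$, with $\mu_j>0$ and $\mu=\sum\mu_j$. The squares of the off-diagonal entries of $K$ appear with coefficients $\mu_j^{-1}+\mu_k^{-1}$ or $\mu_j^{-1}-\mu^{-1}$, which are positive. The diagonal entries contribute $\sum_{j<n}K_{jj}^2/\mu_j-(\sum_{j<n}K_{jj})^2/\mu$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The exterior of a large ball is simply connected. There $\beta=\pm b$, where $b$ is the differential of a harmonic function of at most quadratic growth. Thus
\[
b=Ax+c-\frac{\tau x}{n|x|^n}+O'(|x|^{-n})
\]
with $A$ traceless and symmetric, $c\in\R^n$ and $\tau\in\R$. We choose the sign of $b$ so that $\tau\geq0$.

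\smallskip
\emph{Step 1: $A$ is invertible.} Suppose $Ae=0$ with $e\neq0$. The field $V=\beta(e)\nabla(\beta(e))$ is single-valued, has divergence $|\nabla(\beta(e))|^2$, and is $O(|x|^{-n})$. By Lemma \ref{div}, $\nabla(\beta(e))=0$. Since $\beta$ is closed, this says $\p_e\beta=0$. So the $W^{1,2}_{loc}$ tensor $\beta\otimes\beta$ is invariant under translation along $e$. Then so is $\Sigma(\beta)$, which is impossible for a nonempty compact set.

After a translation and a rotation, $c=0$ and $A=\diag(\lambda_1,\dots,\lambda_n)$.

\smallskip
\emph{Step 2: $\tau>0$ and $A$ has index $1$.} Put $u_j=\beta_j/\lambda_j$. For $j\neq k$ consider the single-valued vector field
\[
V=u_j\nabla u_j+u_k\nabla u_k-(u_j\p_ku_k-u_k\p_ku_j)\p_j-(u_k\p_ju_j-u_j\p_ju_k)\p_k .
\]
The $u_j$ are harmonic, so away from $Z(\beta)$ its divergence is
\[
e_{jk}=(\p_ju_j-\p_ku_k)^2+(\p_ku_j+\p_ju_k)^2+\sum_{l\neq j,k}\big((\p_lu_j)^2+(\p_lu_k)^2\big).
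\]
Substituting $u_j=x_j-\frac{\tau}{n\lambda_j}x_j|x|^{-n}+O'(|x|^{-n})$ gives
\[
V\cdot x=\frac{\tau}{n|x|^n}\Big(\frac{(n-1)x_j^2+x_k^2}{\lambda_j}+\frac{(n-1)x_k^2+x_j^2}{\lambda_k}\Big)+O(|x|^{1-n}).
\]
By Lemma \ref{div},
\begin{equation}\label{identity}
\int_{\R^n}e_{jk}=\mathrm v_n\,\tau\Big(\frac1{\lambda_j}+\frac1{\lambda_k}\Big).
\end{equation}

If $\tau=0$, all the $e_{jk}$ vanish. Since $n\geq3$, this gives $\p_lu_j=0$ for all $l\neq j$. The harmonic functions $u_j$ are then affine near infinity, so $b=Ax$. Lemma \ref{uc} gives $\beta=\pm Ax$, which is unbranched. Hence $\tau>0$. As $e_{jk}\geq0$, identity \eqref{identity} shows that no two eigenvalues are negative. Since $\tr A=0$, exactly one is.

After rescaling, $\tau=1$, and so $b-a=O'(|x|^{-n})$.

\smallskip
\emph{Step 3: $\beta=\alpha_A$.} This step follows the method of \cite{LW}. With $f$ as in Lemma \ref{legendre}, we claim that the single-valued function
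\[
F=f(Ax+\beta)+f(Ax-\beta)
\]
is subharmonic. By Lemma \ref{trace} and continuity,
\begin{equation}\label{sub}
\tr\big(\nabla^2f(q)K^2\big)\geq0
\end{equation}
for all $q\neq0$ and all traceless symmetric $K$. In a small ball about $0$, replace $f$ by $\phi_\delta(f)$, where $\phi_\delta$ is smooth, convex, nondecreasing, constant near $0$, and equal to the identity on $[\delta,\infty)$. For small $\delta$ this gives smooth functions $f_\delta$ on $\R^n$ that satisfy \eqref{sub} everywhere and tend uniformly to $f$.

Define $F_\delta$ by using $f_\delta$ in place of $f$. Lemma \ref{div} applies to the field $\nabla(F_\delta-2f_\delta(Ax))$. So the distribution $\Delta F_\delta$ is the function equal to
\[
\sum_\pm\tr\big(\nabla^2f_\delta(Ax\pm\beta)(A\pm\nabla\beta)^2\big)
\]
away from $Z(\beta)$, and to $2\tr(\nabla^2f_\delta(Ax)A^2)$ on $Z(\beta)$. Both are nonnegative, and the claim follows.

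For large $|x|$ put $q_\pm=Ax\pm b(x)$ and $x_\pm=\nabla f(q_\pm)$. By Lemma \ref{legendre}, $x_\pm\to\infty$ as $x\to\infty$, and
\[
Ax_\pm\pm a(x_\pm)=Ax\pm b(x).
\]
With the upper sign this gives $x_+-x=O(|x|^{-n})$. With the lower sign it reads
\[
x_-|x_-|^{-n}+O(|x_-|^{-n})=x|x|^{-n}+O(|x|^{-n}),
\]
so $x_--x=o(|x|)$. Moreover $\nabla q_+=O(1)$, $\nabla q_-=O(|x|^{-n})$ and $\nabla q_++\nabla q_-=2A$. Therefore
\[
\nabla F=2Ax+\sum_\pm(\nabla q_\pm)(x_\pm-x)=2Ax+o(|x|^{1-n}).
\]
Since $\tr A=0$, the nonnegative measure $\Delta F$ has total mass zero.

Near infinity both terms $f(q_\pm)$ are smooth and subharmonic, so both are harmonic. By the equality case of Lemma \ref{trace}, the matrix $\nabla x_+=\nabla^2f(q_+)\nabla q_+$ is scalar at each point. A map with this property is affine, because its $j$-th component depends locally only on $x_j$ and the diagonal derivatives agree. As $x_+-x\to0$, we get $x_+=x$. So $b=a$ near infinity, and Lemma \ref{uc} finishes the proof.
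\end{proof}

\subsection{Blow-up at a regular zero}

Fix $p\in\cR$, which is the origin of the coordinates, and metrics $g_i\to g$. The balls $B(x,\rho)$ below are Euclidean balls in these coordinates.

\begin{lemma}\label{split}
Let $x_i\to0$ and $0<\rho_i\to0$. Let $b_i$ be a $g_i$-harmonic $1$-form on $B_p\setminus\overline{B(x_i,\rho_i)}$ with $|b_i|\leq m_i$ for $2\rho_i\leq|x-x_i|\leq3\rho_i$. There is a $g_i$-harmonic $1$-form $b_i^{reg}$ on all of $B_p$ with
\[
|b_i-b_i^{reg}|\leq Cm_i\Big(\frac{\rho_i}{|x-x_i|}\Big)^{n-1}\qquad\text{for }|x-x_i|\geq4\rho_i .
\]
\end{lemma}

\begin{proof}
Write $b_i=\ud v_i$ with $|v_i|\leq Cm_i\rho_i$ on the given annulus. Let $\chi_i$ be a standard cutoff that rises from $0$ to $1$ across it. Then $\Delta(\chi_iv_i)$ is supported in the annulus and is bounded by $Cm_i/\rho_i$. Solve $\Delta w_i=\Delta(\chi_iv_i)$ in $B_p$ with zero boundary values, and put $b_i^{reg}=\ud(\chi_iv_i-w_i)$. The estimate follows from the bound $|\nabla_xG(x,x')|\leq C|x-x'|^{1-n}$ for the Green function.
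\end{proof}

\begin{prop}\label{blowup}
Let $(g_i,\beta_i)\to(g,\alpha)$ in $\cM$, and suppose that each $\beta_i$ has a branch point in $B_p$. Then $p\in\cR_1$, and $\tau_p(\beta_i)=\epsilon_i^n>0$ for large $i$.

Let $x_i$ be the center of the smallest closed ball containing $Z(\beta_i)\cap B_p$. Let $b_i$ be the branch of $\beta_i$ outside this ball that converges to the chosen branch of $\alpha$. Then:
\begin{enumerate}
\item the radius of the ball is $O(\epsilon_i)$;
\item $\epsilon_i^{-1}\beta_i(x_i+\epsilon_iy)\to\alpha_{A_p}$ locally uniformly, and the rescaled $b_i$ tend to the branch asymptotic to $A_py$;
\item if $r_i\to0$ and $r_i/\epsilon_i\to\infty$, then $r_i^{-1}b_i(x_i+r_iy)\to A_py$ locally uniformly on $\R^n\setminus\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho_i$ be the radius. Uniform convergence gives $x_i\to0$ and $\rho_i\to0$. Also $\rho_i>0$. Otherwise $\beta_i$ would be a bounded single-valued harmonic form on a punctured ball, and so would be unbranched.

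Let $m_i=\sup_{B(x_i,4\rho_i)}|\beta_i|$ and apply Lemma \ref{split}. The forms $b_i^{reg}$ converge to $\alpha$ away from $p$. By the maximum principle for their primitives and elliptic estimates, they converge smoothly near $p$ as well. So
\begin{equation}\label{neck}
b_i(x_i+x)=c_i+A_ix+O(|x|^2)+O\big(m_i\rho_i^{n-1}|x|^{1-n}\big),\qquad A_i\to A_p,
\end{equation}
for $|x|\geq4\rho_i$ in a fixed neighborhood of $0$. Taking $|x|=4\rho_i$ gives $|c_i|\leq CM_i$, where $M_i=\max(m_i,\rho_i)$.

The forms $M_i^{-1}\beta_i(x_i+\rho_iy)$ are therefore locally bounded. Along a subsequence they converge to a $\Z_2$-harmonic form $\beta_\infty$ on Euclidean space, while $\rho_i/M_i\to\theta$ and $c_i/M_i\to c$. The limit is unbranched outside the closed unit ball, where it has a branch $\theta A_py+c+O(|y|^{1-n})$. It is not identically zero, since $\theta=0$ forces $\sup_{|y|\leq4}|\beta_\infty|=1$. By the choice of $\rho_i$ and uniform convergence, it has at least two zeros.

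If $\beta_\infty$ were unbranched, it would equal $\pm(\theta A_py+c)$, which has at most one zero. So Theorem \ref{class} applies. It shows that $\theta>0$, that $p\in\cR_1$, and that
\[
\theta^{-1}\beta_\infty=\epsilon\,\alpha_{A_p}\big((y-y_0)/\epsilon\big)
\]
for some $\epsilon>0$ and $y_0$. By Lemma \ref{compact}, the rescaled zero sets converge to $y_0+\epsilon E_{A_p}$ in the Hausdorff distance. Hence $y_0=0$, and $1/\epsilon$ is the largest semi-axis of $E_{A_p}$. In particular $\theta^{-1}\beta_\infty$ does not depend on the subsequence, $m_i=O(\rho_i)$, and $c_i=o(\rho_i)$. Computing the flux on $\p B(x_i,2\rho_i)$ gives $\tau_p(\beta_i)/\rho_i^n\to\epsilon^n$. This proves (1) and (2), and (3) follows from \eqref{neck}.
\end{proof}

If $\beta$ is unbranched in $B_p$, then $\tau_p(\beta)=0$. If $\alpha$ is single-valued, Stokes' theorem on $M_0$ gives \eqref{balance}. Consequently, for all $(g',\beta)\in\cM$ close to $(g,\alpha)$,
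\begin{equation}\label{cone}
\tau(\beta)\in\cC,\qquad\text{and}\qquad\tau_p(\beta)>0\iff\Sigma(\beta)\cap B_p\neq\emptyset .
\end{equation}

\subsection{Model solutions on $M$}

\begin{lemma}\label{preglue}
Let $\tau\in\cC$ have nonempty support $\cS$. There is a nondegenerate pair $(g^0,\alpha^0)$ on $M$, with the same $\Sigma$ and $L$, which near each $p\in\cS$ consists of the Euclidean metric and $\pm A_px$.

There are also nondegenerate pairs $(g_i^0,\beta_i^0)\to(g^0,\alpha^0)$ which, on a fixed ball about each $p\in\cS$, consist of the Euclidean metric and $\epsilon\alpha_{A_p}(x/\epsilon)$ with $\epsilon^n=\tau_p/i$. Outside these balls their branching set is $\Sigma$.
\end{lemma}

\begin{proof}
Near $p$, the radial homotopy formula gives $\alpha=\ud v$ and $*_g\alpha=\ud\sigma$. It also gives the corresponding primitives $v_0,\sigma_0$ for $A_px$ and the Euclidean metric, and $v-v_0$ and $\sigma-\sigma_0$ are $O'(|x|^3)$. Use a cutoff on $\{s\leq|x|\leq2s\}$ to pass from $v_0,\sigma_0$ and the Euclidean metric to $v,\sigma$ and $g$. On this annulus the new $1$-form has length at least $cs$, and its Hodge dual differs from the new closed $(n-1)$-form by $O(s^2)$. For small $s$, Lemma \ref{calabi} gives $(g^0,\alpha^0)$.

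The rescaled models converge to $\pm A_px$, and their fluxes are balanced when $\alpha$ is single-valued. So Lemma \ref{insert}, applied to $(g^0,\alpha^0)$, gives the second statement.
\end{proof}

\section{Comparison estimates and the continuity method}\label{S4}

The main estimate of this section shows that the difference of two nearby forms cannot concentrate at the branching set, provided that one of them is nondegenerate. We deduce uniqueness, then regularity, and then existence.

\subsection{A non-concentration estimate}

In this subsection, $\alpha$ is any nondegenerate form defined near the closure of a tubular neighborhood $N$ of its compact branching set $\Sigma$, with no other zeros there. Suppose that $(g_i,\alpha_i)$ and $(g_i,\beta_i)$ both converge to $(g,\alpha)$ near $\overline N$, and that the first convergence is strong near $\Sigma$. Let $r_i$ be the distance to $\Sigma(\alpha_i)$. Let $D_i(x)$ be the distance from $(x,\beta_i(x))$ to the two-valued graph of $\alpha_i$, measured in the Sasaki metric of $g$.

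\begin{lemma}\label{noncon}
There are constants $c,C>0$ such that, for large $i$,
\begin{equation}\label{hardyD}
\int_N\frac{D_i^2}{r_i}\leq C\int_ND_i^2 .
\end{equation}
Moreover, on any given compact subset of $\overline N\setminus\Sigma$, and for $i$ large depending on this set,
\begin{equation}\label{equiv}
c\,r_i^{1/2}|\beta_i-\alpha_i|\leq D_i\leq C|\beta_i-\alpha_i| .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$; all constants are independent of it. We work in a Fermi chart $x=(t,z)$ for $\Sigma(\alpha_i)$, regard $z$ as a point of $\R^2$, and write covectors as $(\xi,\eta)\in\R^{n-2}\times\R^2$. Let $u$ be the primitive \eqref{expansion} of $\alpha_i$.

\smallskip
\emph{Step 1: equations for the graph.} As a function of $\zeta=z^{1/2}$, the normal gradient of $u$ is $\eta=\frac32\overline{B\zeta}+O'(|\zeta|^2)$, and the remainder obeys the same bounds after differentiation in $t$. So $\zeta\mapsto\eta$ is an odd $C^1$ diffeomorphism near $0$. The partial Legendre transform of $u$ is
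\[
\psi(t,\eta)=z\cdot\eta-u=\tfrac4{27}\RRe\big(\bar\eta^3/B^2\big)+O'(|\eta|^4),
\]
again with all $t$-derivatives. It is $C^3$ and odd in $\eta$, and the graph of $\alpha_i$ is $\{z=\psi_\eta,\ \xi=-\psi_t\}$. The matrices $S=\psi_{\eta\eta}$ and $T=\psi_{\eta t}$ satisfy
\begin{equation}\label{psi}
|S|+|\psi_{t\eta\eta}|\leq C|\eta|,\qquad-\det S\geq c|\eta|^2,\qquad|T|\leq C|\eta|^2 .
\end{equation}

From now on $(\xi,\eta)$ are the components of $\beta=\beta_i$. We restrict to a tube so thin that $|\beta|\leq\kappa$ on it for large $i$, where $\kappa$ is a small constant to be fixed later. The constants $c,C$ in Steps 2--4 are independent of $\kappa$. Define
\[
W=z-\psi_\eta(t,\eta),\qquad Y=\xi+\psi_t(t,\eta),\qquad\cD=(W,Y).
\]
The function $W$ is single-valued and lies in $W^{1,2}$. The function $Y$ changes sign with $\beta$, and $|Y|\leq C|\beta|$. The graph of $\alpha_i$ is a Lipschitz graph over $(t,\eta)$, so $|\cD|$ is comparable to $D_i$.

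Let $(\xi',\eta')$ be the nearer branch of $\alpha_i(x)$, so that $|\eta'|$ is comparable to $|z|^{1/2}$. Then
\[
W=\psi_\eta(t,\eta')-\psi_\eta(t,\eta),\qquad Y=\xi-\xi'+O(|\eta-\eta'|).
\]
If $|\eta-\eta'|$ is small compared with $|\eta'|$, then \eqref{psi} gives $|W|\geq c|\eta'||\eta-\eta'|$. This proves the lower bound in \eqref{equiv} near $\Sigma$. Away from $\Sigma$ it holds because the graph has bounded slope. The upper bound is immediate.

\smallskip
\emph{Step 2: a first order inequality.} Let $H=(\p_j\beta_k)$, and set $H=0$ and $\nabla Y=0$ on $Z(\beta)$. We claim that almost everywhere
\begin{equation}\label{first}
c|\nabla W|^2\leq\det\p_zW+C\kappa^2\big(|\nabla Y|^2+|\cD|^2(1+|H|)^2\big).
\end{equation}
Almost everywhere on $\{\eta=0\}$ we have $\nabla W=\nabla z$, so we may assume $\eta\neq0$. The matrix $H$ is symmetric, and $\ud^*\beta=0$ takes the form
\begin{equation}\label{pde}
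g^{jk}(x)H_{jk}=\gamma^k(x)\beta_k
\end{equation}
with smooth coefficients. The point
\[
(x_0,\beta_0)=\big(x-(0,W),\ \beta-(Y,0)\big)
\]
lies on the graph of $\alpha_i$ and has the same coordinates $(t,\eta)$. Let $H_0$ be the derivative of $\alpha_i$ at this point. Then $|H_0|\leq C/|\eta|$. Put $K=H-H_0$.

The derivatives of $W$ and $Y$ are affine functions of $H$. Their coefficients depend only on $(t,\eta)$, and they vanish at $H=H_0$. In block notation,
\begin{align*}
\p_zW&=-SK_{zz},&\p_tW&=-SK_{zt},\\
\p_zY&=K_{tz}+T^{\top}K_{zz},&\p_tY&=K_{tt}+T^{\top}K_{zt}.
\end{align*}
Since $K$ is symmetric, \eqref{psi} gives
\begin{equation}\label{K}
\begin{gathered}
|K_{tz}|+|K_{tt}|\leq C\big(|\nabla Y|+|\eta|^2|K_{zz}|\big),\\
|\nabla W|\leq C|\eta|\big(|K_{zz}|+|\nabla Y|\big),\qquad|\eta||K|\leq C|\nabla\cD| .
\end{gathered}
\end{equation}
Subtract from \eqref{pde} the same equation at $(x_0,\beta_0,H_0)$. The normal block of $g^{jk}(x_0)$ is $I+O(|\eta|^2)$, so
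\[
|\tr K_{zz}|\leq C\big(|\eta|^2|K_{zz}|+|\nabla Y|+|\cD|(1+|H|)\big).
\]
Finally, $K_{zz}$ is a symmetric $2\times2$ matrix, and hence
\[
\det\p_zW=\tfrac12(-\det S)\big(|K_{zz}|^2-(\tr K_{zz})^2\big).
\]
For small $\kappa$, these formulas and \eqref{psi} give \eqref{first}.

\smallskip
\emph{Step 3: a second order inequality.} Let $\cL=g^{jk}\p_j\p_k$. We claim that away from $Z(\beta)$
\begin{equation}\label{second}
|\cL Y|\leq C(1+|H|)\big(|\cD|+|\nabla\cD|\big).
\end{equation}
Differentiating \eqref{pde} expresses $\cL\beta$ linearly in $\beta$ and $H$. By the chain rule, $\cL Y=\Phi(x,\beta,H)$, where $\Phi$ is a polynomial of degree $2$ in $H$ with quadratic part $g^{jk}(x)\psi_{t\eta\eta}(\p_j\eta,\p_k\eta)$. The coefficients of $\Phi$ are bounded, and are Lipschitz in $(z,\xi)$ for fixed $(t,\eta)$. For the quadratic part, both the bound and the Lipschitz constant are $O(|\eta|)$.

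Suppose first that $|\eta||H|\leq c_0$, with $c_0$ a small constant. Then $\p_zW=I-SH_{zz}$ has norm at least $\frac12$, while $|\Phi|\leq C(1+|H|)$. So \eqref{second} holds.

Suppose next that $|\eta||H|>c_0$. Then $|H_0|\leq C|H|$, and \eqref{K} gives
\[
|K|\leq C|H||\nabla\cD|,\qquad|\eta||H|\leq C(1+|\nabla\cD|).
\]
We have $\Phi(x_0,\beta_0,H_0)=0$, because $Y$ vanishes identically for $\alpha_i$. Hence
\[
|\Phi(x,\beta,H)|\leq C|\cD|\big(1+|H|+|\eta||H|^2\big)+C|K|+C|\eta||H||K| .
\]
Since $\cD$ is bounded, \eqref{second} follows.

\smallskip
\emph{Step 4: integration.} Let $\chi$ be a cutoff supported in the part of the chart where $|\beta|\leq\kappa$. Put
\[
I_1=\int\chi^2|\nabla\cD|^2<\infty,\qquad I_0=\int_{\operatorname{supp}\chi}|\cD|^2 .
\]
We write $C'$ for constants that may depend on $\chi$ and $\kappa$. Testing \eqref{bochner} against $\varphi^2$ gives
\[
\int\varphi^2|H|^2\leq C\kappa^2\int\big(|\nabla\varphi|^2+\varphi^2\big)
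\]
for smooth $\varphi$ with compact support in this region. By Fatou's lemma it also holds for $\varphi=\chi|\cD|\in W^{1,2}$. Thus
\begin{equation}\label{hardyH}
\int\chi^2|\cD|^2(1+|H|)^2\leq C\kappa^2I_1+C'I_0 .
\end{equation}

Apply Lemma \ref{div} to the single-valued field $\chi^2g^{jk}(Y\cdot\p_kY)\p_j$. With \eqref{second}, \eqref{hardyH} and the Cauchy--Schwarz inequality, this gives
\[
\int\chi^2|\nabla Y|^2\leq C\kappa I_1+C'I_0 .
\]
The Jacobian of the $W^{1,2}$ map $W$ is a divergence, so
\[
\int\chi^2\det\p_zW\leq C\int\chi|\nabla\chi||W||\nabla W|\leq\kappa I_1+C'I_0 .
\]
Integrating \eqref{first} against $\chi^2$ now yields $I_1\leq C\kappa I_1+C'I_0$. We fix $\kappa$ so small that $I_1\leq C'I_0$.

Since $|z|^{-1}=\dv(z/|z|)$, we have $\int\varphi^2/|z|\leq\int(\varphi^2+|\nabla\varphi|^2)$. Take $\varphi=\chi|\cD|$ and sum over finitely many charts. This bounds the integral in \eqref{hardyD} over a fixed neighborhood of $\Sigma$. Outside that neighborhood, $1/r_i$ is bounded.
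\end{proof}

\begin{prop}\label{linear}
In the same situation, suppose that $|\beta_i-\alpha_i|\leq\mu_i$ on $\overline N\setminus\frac12N$, where $\mu_i>0$. Then a subsequence of $(\beta_i-\alpha_i)/\mu_i$ converges in $C^\infty_{loc}(N\setminus\Sigma)$ to an $L$-valued harmonic form in $L^2(N\setminus\Sigma)$.
\end{prop}

\begin{proof}
On each compact subset of $N\setminus\Sigma$, the difference $\beta_i-\alpha_i$ is a harmonic $L$-valued form for large $i$. Put $\delta_i=\|D_i\|_{L^2(N)}$ and $\omega_i=(\beta_i-\alpha_i)/\max(\mu_i,\delta_i)$. By Lemma \ref{noncon}, the upper limit of the $L^2$ norms of $\omega_i$ on the compact set is bounded independently of the set. So a subsequence converges smoothly to a harmonic form $\omega\in L^2(N\setminus\Sigma)$. It remains to show that $\delta_i=O(\mu_i)$.

Suppose that $\mu_i/\delta_i\to0$ along a subsequence. Then $\omega$ vanishes outside $\frac12N$, and so everywhere by unique continuation. By \eqref{equiv}, $D_i/\delta_i\to0$ uniformly on $\{r_i\geq\rho\}$ for each $\rho>0$. By \eqref{hardyD}, the integral of $D_i^2/\delta_i^2$ over $\{r_i<\rho\}$ is at most $C\rho$. For small $\rho$ this contradicts the definition of $\delta_i$.
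\end{proof}

\begin{remark}\label{parts}
Let $w$ be a harmonic section of $L$ with $\ud w\in L^2$ near $\Sigma$, and let $r$ be the distance to $\Sigma$. Since $w$ is antiperiodic on the meridians, $w/r\in L^2$. Cutting off at $r=\rho\to0$ then shows that $\Sigma$ contributes no boundary term when $\int|\ud w|^2$ is integrated by parts.
\end{remark}

\subsection{Uniqueness}

We return to the closed manifold. Call a sequence $(g_i,\beta_i)\to(g,\alpha)$ in $\cM$ \textbf{controlled} if it converges strongly near $\Sigma$ and, for each $p$, the rescalings in Proposition \ref{blowup}(2) converge strongly near $E_{A_p}$. The second condition refers to the indices for which $\tau_p(\beta_i)>0$. The members of a controlled sequence are eventually nondegenerate, by Proposition \ref{blowup}.

\begin{prop}\label{unique}
Let $(g_i,\beta_i)$ and $(g_i,\beta_i')$ converge to $(g,\alpha)$ in $\cM$ and have the same image under $\Pi$. If the first sequence is controlled, then $\beta_i=\beta_i'$ for large $i$.
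\end{prop}

\begin{proof}
Suppose not. We pass to subsequences freely, and assume that $\beta_i\neq\beta_i'$ and that the support $\cS$ of $\tau(\beta_i)$ is constant. Put
\[
\omega_i=\beta_i'-\beta_i,\qquad d_i=\sup_{M_0}|\omega_i| .
\]
By Lemma \ref{uc}, $d_i>0$. We claim that a subsequence of $\omega_i/d_i$ converges smoothly on $M\setminus(\Sigma\cup\cR)$ to a harmonic form $\omega$ that is square integrable near $\Sigma$ and bounded near $\cR$.

Assume the claim. Then $\omega$ extends smoothly over $\cR$. It is exact on $M_0$, because the periods agree, and so it is exact on $M\setminus\Sigma$. Remark \ref{parts} gives $\int|\omega|^2=0$. This contradicts $\sup_{M_0}|\omega|=1$.

Near $\Sigma$, the claim is Proposition \ref{linear}. If $p\notin\cS$, then $\omega_i$ is smooth and harmonic on $B_p$ by \eqref{cone}. The maximum principle for its primitive and interior estimates give $|\omega_i|\leq Cd_i$ there.

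Now let $p\in\cS$ and $A=A_p$. Proposition \ref{blowup} gives centers $x_i,x_i'$, branches $b_i,b_i'$, and a common scale $\epsilon_i$. Put
\[
\rho_i=\Lambda\big(\epsilon_i+|x_i-x_i'|\big),
\]
where $\Lambda$ is a large constant. Then $\omega_i=b_i'-b_i$ is harmonic on $B_p\setminus\overline{B(x_i,\rho_i)}$ and has zero flux. Let $m_i$ be the supremum of $|\omega_i|$ for $2\rho_i\leq|x-x_i|\leq3\rho_i$. Apply Lemma \ref{split}, and bound the regular part by its values on $B_p\setminus\frac12B_p$. This gives
\begin{equation}\label{decay}
|\omega_i|\leq Cd_i+Cm_i\Big(\frac{\rho_i}{|x-x_i|}\Big)^{n-1}\qquad\text{for }x\in B_p,\ |x-x_i|\geq4\rho_i .
\end{equation}
So the claim follows if $m_i=O(d_i)$. Suppose instead that $d_i/m_i\to0$. We may assume that $(x_i'-x_i)/\rho_i\to v$ and that $\epsilon_i/\rho_i$ converges.

\smallskip
\emph{Case 1: $v\neq0$.} By Proposition \ref{blowup}(2) or (3), the forms $\rho_i^{-1}b_i(x_i+\rho_iy)$ and $\rho_i^{-1}b_i'(x_i+\rho_iy)$ converge on $\{|y|>1\}$. Their limits are $Ay+O(|y|^{1-n})$ and $A(y-v)+O(|y|^{1-n})$. Hence $m_i=O(\rho_i)$ and $d_i=o(\rho_i)$. By \eqref{decay}, the difference of the limits tends to zero at infinity. So $Av=0$, a contradiction.

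\smallskip
\emph{Case 2: $v=0$.} Now $|x_i-x_i'|=o(\epsilon_i)$. When rescaled by $\epsilon_i$ about $x_i$, both sequences converge to $\alpha_A$, and the first converges strongly near $E_A$. Let $\tilde\omega_i$ be the difference of the rescaled forms. Let $N'$ be a thin tubular neighborhood of $E_A$, and put
\[
\mu_i=\sup\big\{|\tilde\omega_i(y)|:\ |y|\leq5\Lambda,\ y\notin\tfrac12N'\big\}\geq m_i/\epsilon_i .
\]
By Proposition \ref{linear} and \eqref{decay}, a subsequence of $\tilde\omega_i/\mu_i$ converges smoothly on $\R^n\setminus E_A$ to a nonzero harmonic form $\tilde\omega$, with values in the line bundle of $\alpha_A$. It is square integrable near $E_A$, is $O(|y|^{1-n})$ at infinity, and has zero flux.

The space $\R^n\setminus E_A$ is homotopy equivalent to $S^1\vee S^{n-1}$, and the bundle is nontrivial on $S^1$. Its twisted cohomology therefore vanishes in degrees $0$ and $1$. So $\tilde\omega=\ud w$, and $w=w_\infty+O(|y|^{2-n})$ for a constant $w_\infty$. By Remark \ref{parts} and the vanishing of the flux,
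\[
\int|\tilde\omega|^2=\lim_{R\to\infty}\int_{|y|=R}w\,\p_rw=0 .
\]
This is again a contradiction.
\end{proof}

\subsection{Regularity of the nearby forms}

\begin{prop}\label{stable}
\begin{enumerate}
\item Let $U$ be a tubular neighborhood of a union $\Sigma'$ of components of $\Sigma$. If $(g_i,\beta_i)\to(g,\alpha)$ on $U$, then the convergence is strong near $\Sigma'$.
\item Every sequence that converges to $(g,\alpha)$ in $\cM$ is controlled.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Shrink $U$, and take $\cR=\emptyset$ and $N$ of the same radius as $U$. Lemma \ref{insert} gives pairs $(\hat g_i,\hat\beta_i)\to(g,\alpha)$ in $\cM$ that agree with $(g_i,\beta_i)$ on $\frac12U$ and have periods $[\alpha]$. Theorem \ref{donaldson} gives a controlled sequence $(\hat g_i,\alpha_i)$ with the same periods. By Proposition \ref{unique}, $\hat\beta_i=\alpha_i$ for large $i$.

(2) Near $\Sigma$, apply (1). Suppose that infinitely many $\beta_i$ branch in $B_p$. By \eqref{cone}, $p$ lies in the support of an element of $\cC$. Fix one of the pairs $(g_j^0,\beta_j^0)$ in Lemma \ref{preglue}. After a constant rescaling, it is a nondegenerate pair on a closed manifold that contains an exact copy of a Euclidean neighborhood of $E_{A_p}$, carrying the form $\alpha_{A_p}$. Apply (1) to this pair and to the rescalings of the $\beta_i$.
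\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{main}]
We have \eqref{cone}, and Propositions \ref{blowup}, \ref{unique} and \ref{stable} apply to all sequences converging to $(g,\alpha)$. So there is a neighborhood of $(g,\alpha)$ in $\cM$ on which $\Pi$ is injective, takes values in $\Met\times\cH\times\cC$, and on which all forms are nondegenerate and satisfy (1)--(3). Here the absence of further zeros near the branching sets follows from the uniform bounds \eqref{expansion}. Property (2) follows from the smooth convergence in Lemma \ref{compact}. We may also assume that the branching sets lie in the open set $\frac14N\cup\bigcup\frac14B_p$.

It remains to determine the image of $\Pi$ and to show that the inverse is continuous.

\smallskip
\emph{Step 1: the image is closed.} Choose an open neighborhood $\cG$ of $g$ and $\delta>0$ such that
\[
\cU=\big\{(g',\beta)\in\cM:\ g'\in\cG,\ \sup|\beta-\alpha|\leq\delta\big\}
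\]
lies in the above neighborhood. By Lemma \ref{compact}, $\Pi$ is continuous on $\cU$, and every sequence in $\cU$ whose metrics converge in $\cG$ has a subsequence that converges in $\cU$. Hence $\Pi$ is a homeomorphism from $\cU$ onto a closed subset of $\cG\times\cH\times\R^{\cR}$. In particular, $(g,[\alpha],0)$ has a convex open neighborhood $\cV$ in this space such that $\sup|\beta-\alpha|<\delta$ on $\cU\cap\Pi^{-1}(\cV)$.

For $\cS\subset\cR$, let $\cV_{\cS}$ be the set of $(g',h,\tau)\in\cV$ such that $\tau\in\cC$ has support exactly $\cS$. It is convex. We must show that each $\cV_{\cS}$ lies in $\Pi(\cU)$.

\smallskip
\emph{Step 2: if $\Pi(\cU)$ meets $\cV_{\cS}$, it contains $\cV_{\cS}$.} Let $k=|\cS|-1$ if $\alpha$ is single-valued and $\cS\neq\emptyset$, and let $k=|\cS|$ otherwise. For an affine line $\ell$ of symmetric tensors, let $\cV_{\cS,\ell}$ be the part of $\cV_{\cS}$ where $g'\in\ell$. If it is nonempty, it is a connected manifold of dimension $1+\dim\cH+k$. Any two points of $\cV_{\cS}$ lie in such a set. By Step 1, it suffices to show that $\Pi(\cU)\cap\cV_{\cS,\ell}$ is open in $\cV_{\cS,\ell}$.

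Let $(g',\beta)\in\cU$ map into $\cV_{\cS,\ell}$. For $p\in\cS$, the set $B_p\setminus\Sigma(\beta)$ is homotopy equivalent to $S^1\vee S^{n-1}$, and its cohomology with coefficients in $L_\beta$ vanishes in degrees $0$ and $1$. If $\cS\neq\emptyset$, the Mayer--Vietoris sequence gives
\[
0\to H^0(M_0;L)\to\R^{\cS}\to H^1(M\setminus\Sigma(\beta);L_\beta)\to\cH\to0 .
\]
Thus $H^1(M\setminus\Sigma(\beta);L_\beta)$ has dimension $\dim\cH+k$. This is also true if $\cS=\emptyset$.

Theorem \ref{donaldson}, applied at $(g',\beta)$, gives a continuous injection from an open subset of $\ell\times H^1(M\setminus\Sigma(\beta);L_\beta)$ into $\cU$, whose image contains $(g',\beta)$. The deformed forms branch in the same balls as $\beta$. By \eqref{cone}, after shrinking the open set, $\Pi$ maps them into $\cV_{\cS,\ell}$. The composite is a continuous injection between manifolds of the same dimension. Its image is open by invariance of domain.

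\smallskip
\emph{Step 3: $\Pi(\cU)$ meets each nonempty $\cV_{\cS}$.} For $\cS=\emptyset$, use $(g,\alpha)$. Otherwise choose $\tau\in\cC$ with support $\cS$, and let $(g^0,\alpha^0)$ be as in Lemma \ref{preglue}. Steps 1 and 2 apply to this pair, with $\cS$ in place of $\cR$. Denote the resulting objects by $\Pi^0$, $\cU^0$ and $\cV^0$. The sequence in Lemma \ref{preglue} shows that $\Pi^0(\cU^0)$ meets $\cV^0_{\cS}$, so it contains $\cV^0_{\cS}$.

Near each $p\in\cS$, the pairs $(g_{jk}(sx),s^{-1}\alpha(sx))$ converge to the Euclidean metric and $\pm A_px$ as $s\to0$, and they have zero flux. Insert them into $(g^0,\alpha^0)$ by Lemma \ref{insert}. For one small $s$ we obtain a pair $(g^s,\alpha^s)\in\cU^0$ whose image $(g^s,[\alpha^s],0)$ lies in $\cV^0$. Near each $p\in\cS$, this pair is an exact rescaled copy of $(g,\alpha)$.

For large $i$ the point $(g^s,[\alpha^s],\tau/i)$ lies in $\cV^0_{\cS}$, so it has a preimage in $\cU^0$. These preimages converge to $(g^s,\alpha^s)$ by Step 1. Restrict them to the rescaled copies and undo the rescaling. We obtain $\Z_2$-harmonic forms for $g$, on fixed small balls about the points of $\cS$, which converge to $\alpha$ and have fluxes $s^n\tau_p/i$. Since $\tau\in\cC$, Lemma \ref{insert} inserts them into $(M,g,\alpha)$. The resulting sequence converges to $(g,\alpha)$ in $\cM$, and its fluxes have support $\cS$. Its image under $\Pi$ eventually lies in $\cV_{\cS}$.
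\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Condition (3) says exactly that $\cC$ contains a vector $\tau$ with all entries positive. If (1) holds, then $(g_i,\beta_i)\in\cM$ for large $i$, and $\tau(\beta_i)$ is such a vector by \eqref{cone}. Given such a vector, define $\alpha_\epsilon$ by
\[
\Pi(g,\alpha_\epsilon)=(g,[\alpha],\epsilon^n\tau).
\]
By Theorem \ref{main}, this family satisfies (2). Finally, (2) implies (1).
\end{proof}

\section{Application and discussion}\label{S5}

\subsection{Removing all the ordinary zeros}

\begin{proof}[Proof of Corollary \ref{cor}]
The ordinary zeros are isolated and stay away from $\Sigma$, so $\cR$ is finite. By Lemma \ref{compact}, any pair close to $(g,\alpha)$ is uniformly close to it. Its zeros therefore lie near $\Sigma\cup\cR$, and it belongs to $\cM$. By Theorem \ref{main}, it is nondegenerate, and its ordinary zeros are regular and correspond to the points with $\tau_p=0$. The last statement follows as in the proof of Theorem \ref{criterion}.
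\end{proof}

In particular, if such an $\alpha$ is not single-valued, the space of all $\Z_2$-harmonic $1$-forms for $g$ is, near $\alpha$, homeomorphic to a neighborhood of the origin in $\R^{\dim\cH}\times[0,\infty)^{|\cR_1|}$. At the other extreme, let $a$ be a harmonic $1$-form with only regular zeros. If it has no zero of index $1$, or no zero of index $n-1$, then every nearby $\Z_2$-harmonic form is single-valued.

When $n=3$, every regular zero has index $1$ or $2$. For a single-valued form with only regular zeros, the two indices occur equally often, since $\chi(M)=0$. So in dimension $3$ the ordinary zeros in Corollary \ref{cor} can always be removed simultaneously, with the metric fixed. This is the statement used in \cite[Section 5.2]{Yan2} for the proposed extension of the Joyce--Karigiannis construction \cite{JK}. Theorem \ref{main} lists all the nearby forms available for that purpose.

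\subsection{The balancing condition}\label{S52}

By Theorem \ref{class}, a branched model at $p$ of the kind assumed in \cite[Theorem 1.3]{Yan2} exists only for $p\in\cR_1$, and it is $c_p\alpha_{A_p}(y/c_p)$ for some $c_p>0$. By Theorem \ref{main}, such models can be glued in at a common scale $\epsilon\to0$ if and only if $(c_p^n)_p\in\cC$. This is no restriction unless $\alpha$ is single-valued.

If $\alpha$ is single-valued and $\cR$ consists of one zero of index $1$, the hypotheses of that theorem hold, but $\cC=\{0\}$. Indeed, the model has nonzero flux through a surrounding sphere, whereas a single-valued coclosed form on the rest of $M$ has none. The existence result \cite[Corollary 1.4]{Yan2} for manifolds with $b^1>0$ remains true. One uses Calabi's birth construction \cite[Proposition 5.3]{Yan2} to create zeros of both indices $1$ and $n-1$, and applies Theorem \ref{criterion}.

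We have not treated zeros at which $\nabla\alpha$ is singular. Theorem \ref{class} shows that no model of linear growth with compact nonempty branching set matches such a zero.

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{compact}]
By \eqref{bochner}, the $\beta_i$ are locally bounded and the $\nabla\beta_i$ are bounded in $L^2_{loc}$. So a subsequence of $\beta_i\otimes\beta_i$ converges, in $L^2_{loc}$ and almost everywhere, to a tensor $T$.

For a smooth local unit vector field $e$, normalized for the metric in question, put
\[
Q_e(\beta)=n|\beta|^2-(n+1)\beta(e)^2 .
\]
A traceless symmetric matrix satisfies $|He|^2\leq\frac{n-1}n|H|^2$. Together with Lemma \ref{div}, this gives
\[
\tfrac12\Delta Q_e(\beta)\geq\tfrac1n|\nabla\beta|^2-C|\beta||\nabla\beta|-C|\beta|^2\geq-C|\beta|^2 .
\]

Let $v_i$ be either $|\beta_i|^2$ or $Q_e(\beta_i)$. Locally $v_i$ is bounded and $\Delta v_i\geq-C$. So the mean of $v_i$ over a small geodesic ball of radius $\rho$, plus $C\rho$, is nondecreasing in $\rho$. The same holds for the limit $v$. Define $v(x)$ at every point as the limit of these means. Then $v$ is upper semicontinuous, every point is therefore a Lebesgue point of $v$, and
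\[
\limsup v_i(x_i)\leq v(x)\qquad\text{whenever }x_i\to x .
\]

The entries of $T$ in an orthonormal frame are linear combinations of such functions $v$. So $T$ has a Lebesgue value at every point $x$, and this value has the form $b\otimes b$. Put $\beta(x)=\pm b$. Let $x_i\to x$, and let $\pm b'$ be a limit point of $\beta_i(x_i)$. Then $|b'|\leq|b|$, so $b'=0$ if $b=0$. If $b\neq0$, choose $e$ with $e(x)=b/|b|$. Then
\[
-|b'|^2\leq Q_e(b')\leq Q_e(b)=-|b|^2\leq-|b'|^2 ,
\]
and equality forces $b'=\pm b$. Hence $\beta_i(x_i)\to\beta(x)$ whenever $x_i\to x$. This means that $\beta$ is continuous and the convergence is locally uniform.

On a ball where the $\beta_i$ are unbranched, they are $\pm b_i$ with $b_i$ smooth, harmonic and locally bounded. Elliptic estimates give smooth convergence, after a choice of signs. This applies in particular near each point where $\beta\neq0$. Fatou's lemma then gives $|\nabla\beta|\in L^2_{loc}$.
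\end{proof}

\section*{Appendix B}

We recall the models of Proposition \ref{model} in our normalization, and prove Lemma \ref{legendre}. Choose an orthonormal basis in which $A=\diag(\lambda_1,\dots,\lambda_n)$, with $\lambda_k>0$ for $k<n$. By Step 3 in the proof of Theorem \ref{class}, the resulting form does not depend on this choice.

For $h\in(0,\infty)^{n-1}$, $s\in\R$ and $k<n$, put
\begin{gather*}
X_k=\sqrt{h_k^2+s^2},\qquad X_n=s,\qquad P=X_1\cdots X_{n-1},\qquad J_k(s)=\int_0^s\frac{\ud\sigma}{X_k^2P},\\
Y_k=X_kJ_k,\qquad Y_n=-\frac1P-s\sum_{k<n}J_k .
\end{gather*}
By \cite{Yan1} (see also \cite[Proposition 3.2 and Appendix B]{Yan2}), the set
\[
\Gamma=\big\{(x,y):\ x_k=X_k(s)w_k,\ y_k=Y_k(s)w_k,\quad s\in\R,\ w\in S^{n-1}\big\}
\]
is the graph of a nondegenerate $\Z_2$-harmonic $1$-form. Its only zeros are the branch points $\{s=0,\ w_n=0\}$. The same references show that the map $h\mapsto h_1\cdots h_{n-1}(J_k(\infty))_{k<n}$ is a bijection of $(0,\infty)^{n-1}$. Since $J_k(\infty)$ is homogeneous of degree $-n$ in $h$, there is a unique $h$ with $J_k(\infty)=\lambda_k$ for all $k<n$. This defines $\alpha_A$.

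For $s>0$ and $1\leq k\leq n$, let $m_k(s)=\int_s^\infty\ud\sigma/(X_k^2P)$. Differentiation shows that $\sum_{k=1}^nm_k=1/(sP)$. It follows that
\[
Y_k=(\lambda_k-m_k)X_k\qquad(s>0,\ 1\leq k\leq n).
\]
As $m_k=s^{-n}/n+O(s^{-n-2})$, this gives the expansion in Proposition \ref{model}.

\begin{proof}[Proof of Lemma \ref{legendre}]
On $\Gamma$ we have $q_k=Q_k(s)w_k$, where $Q_k=Y_k+\lambda_kX_k$. For $\sigma>0$, the parities of $X_k$ and $Y_k$ give
\[
Q_k(-\sigma)=X_k(\sigma)m_k(\sigma)\quad(k<n),\qquad Q_n(-\sigma)=-X_n(\sigma)m_n(\sigma).
\]
For every $k\leq n$,
\[
\frac{\ud}{\ud\sigma}(X_km_k)=\frac{\sigma}{X_k}\Big(m_k-\frac1{\sigma P}\Big)<0 .
\]
For $s\geq0$ and $k<n$, the function $Q_k=X_k(J_k+\lambda_k)$ has positive derivative. Also $Q_n'=\lambda_n-\sum_{k<n}J_k<0$. Thus each $|Q_k|$ increases from $0$ to $\infty$, with positive derivative, as $s$ runs over $\R$. It follows that $(s,w)\mapsto q$ is a diffeomorphism onto $\R^n\setminus\{0\}$, with the stated behavior at the two ends.

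Away from the codimension-$2$ set $\{s=0,\ w_n=0\}$, the $x_k$ are local coordinates on $\Gamma$, and $\p q/\p x=A\pm\nabla\alpha_A$ is symmetric and traceless. So $x\cdot\ud q$ is closed there, and hence everywhere. Since $\R^n\setminus\{0\}$ is simply connected, $x=\nabla f(q)$ for a smooth function $f$. Away from the same set, $\nabla^2f=(A\pm\nabla\alpha_A)^{-1}$. This region of $\Gamma$ is connected, so the index is constant on it. Letting $s\to\infty$, we see that it equals the index of $2A$, which is $1$.

As $s\to-\infty$, $|q|$ is comparable to $|s|^{1-n}$ and $|x|$ to $|s|$. So $|\nabla f|\leq C|q|^{-1/(n-1)}$ near $0$. Since $n\geq3$, the function $f$ extends continuously to $0$, and we normalize it by $f(0)=0$. Finally, $q\cdot\nabla f=\sum_kX_kQ_kw_k^2>0$ for $s<0$. Hence $0$ is a strict local minimum.
\end{proof}

\begin{thebibliography}{Don25}

\bibitem[B\"ar97]{Bar} C. B\"ar, \emph{On nodal sets for Dirac and Laplace operators}, Comm. Math. Phys. 188 (1997).

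\bibitem[Cal69]{Cal} E. Calabi, \emph{An intrinsic characterization of harmonic one-forms}, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969.

\bibitem[CHS26]{CHS} J. Chen, S. He and W. A. Salm, \emph{Prescribed singular sets for $\Z/2$-harmonic $1$-forms on $\R^n$}, arXiv:2609.13059.

\bibitem[CHY26]{CHY} J. Chen, S. He and D. Yan, \emph{Calabi surgery for $\Z/2$ harmonic $1$-forms}, arXiv:2607.24281.

\bibitem[Don21]{Don1} S. Donaldson, \emph{Deformations of multivalued harmonic functions}, Q. J. Math. 72 (2021); arXiv:1912.08274.

\bibitem[Don25]{Don2} S. Donaldson, \emph{Twistor construction of some multivalued harmonic functions on $\R^3$}, preprint, 2025.

\bibitem[IJS16]{IJS} Y. Imagi, D. Joyce and J. Oliveira dos Santos, \emph{Uniqueness results for special Lagrangians and Lagrangian mean curvature flow expanders in $\CC^m$}, Duke Math. J. 165 (2016).

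\bibitem[Joy03]{Joy} D. Joyce, \emph{Special Lagrangian submanifolds with isolated conical singularities. V. Survey and applications}, J. Differential Geom. 63 (2003).

\bibitem[JK21]{JK} D. Joyce and S. Karigiannis, \emph{A new construction of compact torsion-free $G_2$-manifolds by gluing families of Eguchi--Hanson spaces}, J. Differential Geom. 117 (2021).

\bibitem[Kru14]{Kru} B. Krummel, \emph{Constant frequency and the higher regularity of branch sets}, preprint, 2014.

\bibitem[LMZ26]{LMZ} Y. Li, P. Mashayekhi and Y. Zhang, \emph{Characterisation of some multivalued harmonic functions on $\R^n$}, arXiv:2608.15722.

\bibitem[LPZ26]{LPZ} Y. Li, D. Parise and Y. Zhang, \emph{On the regularity of branching loci for $\Z_2$-harmonic spinors}, arXiv:2611.21174.

\bibitem[LW26]{LW} X. Li and Z. Wang, \emph{Stationary integral cycles asymptotic to a pair of transverse oriented $n$-planes at infinity}, arXiv:2611.14410.

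\bibitem[Sim93]{Sim} L. Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. 38 (1993).

\bibitem[Sun26]{Sun} W. Sun, \emph{Deformations of $\Z/2\Z$-harmonic $1$-forms via the Banach implicit function theorem}, arXiv:2612.10440.

\bibitem[Tau14]{Tau} C. H. Taubes, \emph{The zero loci of $\Z/2$ harmonic spinors in dimension $2$, $3$ and $4$}, arXiv:1407.6206.

\bibitem[Yan25a]{Yan1} D. Yan, \emph{A construction of non-degenerate $\Z_2$-harmonic functions on $\R^n$}, arXiv:2503.19286.

\bibitem[Yan25b]{Yan2} D. Yan, \emph{On nondegenerate $\Z_2$-harmonic $1$-forms with shrinking branching sets}, arXiv:2510.07678.

\bibitem[Zho26]{Zhou} Y. Zhou, \emph{Constructions and rigidity of nondegenerate $\Z_2$ harmonic functions with quadric branching sets}, arXiv:2608.14040.

\end{thebibliography}

\end{document}
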